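# A short proof of the weak type (1,1) multiplier theorem for general Ornstein–Uhlenbeck operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casarino, Ciatti and Sjögren proved that multipliers of Laplace transform type of a general, possibly nonsymmetric, Ornstein–Uhlenbeck operator are of weak type (1,1) for the invariant measure. We give a short proof. A one-sided bound for the time derivative of the Mehler kernel loses a factor $\log\alpha$ at level $\alpha$, and the logarithmic Sobolev inequality recovers it. What remains is a Euclidean Fourier multiplier.

## 1. Introduction

Let $Q$ and $B$ be real $n\times n$ matrices. Assume that $Q$ is symmetric and positive definite and that the eigenvalues of $B$ have negative real parts. Write $g_S$ for the centred Gaussian density with covariance $S$. The Ornstein–Uhlenbeck operator and its semigroup $H_t=e^{-tL}$ are

$$
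Lf=-\tfrac12\operatorname{tr}(Q\nabla^2f)-\langle Bx,\nabla f\rangle,\qquad
H_tf(x)=\int g_{Q_t}(u-e^{tB}x)\,f(u)\,du,
$$

where $Q_t=\int_0^te^{sB}Qe^{sB^*}ds$. The invariant measure $\gamma$ has density $g_{Q_\infty}$, and $\|\cdot\|_p$ denotes the norm of $L^p(\gamma)$.

A function of Laplace transform type is one of the form

$$
m(z)=z\int_0^\infty\varphi(t)e^{-tz}\,dt,\qquad \operatorname{Re}z>0,\quad \varphi\in L^\infty(0,\infty).
$$

As in [4], $m(L)$ is defined by the holomorphic functional calculus on the space $L^2_0(\gamma)$ of functions with mean zero, and it vanishes on constants.

**Theorem** (Casarino–Ciatti–Sjögren [4, Theorem 1.1]). *There is $C=C(n,Q,B)$ such that*

$$
\gamma\{|m(L)f|>\alpha\}\le \frac{C\,\|\varphi\|_\infty}{\alpha}\,\|f\|_1,\qquad f\in L^2(\gamma),\ \alpha>0 .
$$

*Hence $m(L)$ extends uniquely to a bounded operator from $L^1(\gamma)$ to $L^{1,\infty}(\gamma)$.*

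### Previous work

For $Q=I$, $B=-I$, boundedness on $L^p(\gamma)$ for $1<p<\infty$ follows from Stein [19]. The weak type (1,1) in that case is due to García-Cuerva, Mauceri, Sjögren and Torrea [12]. For general $Q$ and $B$, the $L^p$ bounds are due to Carbonaro and Dragičević [3].

The only proof of the general endpoint theorem that I know is the one in [4]. It uses:

- a smooth decomposition into local and global regions;
- Calderón–Zygmund estimates for the local kernel and its gradients;
- a uniform bound on the number of zeros of the time derivative of the Mehler kernel;
- a strengthened Ornstein–Uhlenbeck maximal theorem, proved in polar coordinates adapted to the drift;
- a separate large-time argument based on [5, 6].

Later work on variational inequalities [7, 8] builds on the same scheme. Obstacle methods have recently given short endpoint proofs for Riesz transforms, including Gaussian ones [18, 15, 2]. They rely on a locality or pointwise domination property, and I know of no application of them to arbitrary bounded $\varphi$.

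### What is new

The new contribution is the proof, which uses none of the five ingredients above and no lemma from [4, 5, 6].

Let $\|f\|_1=1$. At level $\alpha$, only the ball of radius $R=2\sqrt{\log\alpha}$ matters. Up to time $R^{-2}$ we replace the Mehler kernel by the heat kernel, with an integrable error. After that time, the logarithmic time derivative of the Mehler kernel is at least $-CR^2$ on the ball. Its total variation in time is therefore controlled by $R^2$ times a time integral of the kernel itself. Such an integral $v$ has $Lv\in L^1(\gamma)$, and this improves Chebyshev's inequality by a factor $\log\alpha$, which cancels $R^2$.

The individual devices have precedents. Lemma 2 is an inequality of Li–Yau type [16]. Lemma 3 uses the standard truncation method for equations with $L^1$ data; for the classical Ornstein–Uhlenbeck operator, an estimate of this kind is in Cianchi, Musil and Pick [10]. The restriction to a ball depending on $\alpha$ is used in [4]. Freezing the Gaussian density on small cubes goes back to Muckenhoupt [17], and comparison with the heat semigroup is used in [1].

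### Results quoted without proof

**(A) Gross's inequality** [14]. If $\gamma$ is the standard Gaussian measure and $h\ne0$ is Lipschitz with compact support, then

$$
\int h^2\log\frac{h^2}{\|h\|_2^2}\,d\gamma\le2\int|\nabla h|^2\,d\gamma .
$$

**(B) The Mikhlin–Hörmander theorem** [13, Theorem 6.2.7]. If $|\partial^\beta\widehat\psi(\xi)|\le C_0|\xi|^{-|\beta|}$ for $|\beta|\le\lfloor n/2\rfloor+1$, then convolution with $\psi$ is of weak type (1,1) for Lebesgue measure, with norm at most $C_nC_0$.

**(C) The $L^2$ calculus.** On $L^2_0(\gamma)$, the operator $L$ is injective and sectorial of some angle $\omega<\pi/2$ [9]. Its $H^\infty$ calculus on the sector $|\arg z|<\nu$ is bounded for $\omega<\nu<\pi/2$ [3]. Consequently, if holomorphic functions $m_j$ are uniformly bounded on this sector and converge locally uniformly to $m$, then $m_j(L)\to m(L)$ strongly [11, Section 2].

The same $L^2$ theory is used in [4]. Here it serves only to define $m(L)$ and to pass to limits.

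The constants $c,C>0$, and those implicit in $\lesssim$, depend only on $n,Q,B$.

## 2. The Mehler kernel

The substitution $x=Q_\infty^{1/2}x'$ preserves our class of operators, so we may assume $Q_\infty=I$. We also write $\gamma(x)$ for the density $g_I(x)$.

Put $A=B^*$. Integrating $\frac d{ds}(e^{sB}Qe^{sA})$ over $(0,\infty)$ gives

$$
A+B=-Q. \tag{1}
$$

Thus $\frac d{dt}|e^{tA}\xi|^2=-\langle Qe^{tA}\xi,e^{tA}\xi\rangle$, so

$$
e^{-Ct}|\xi|\le|e^{tA}\xi|\le e^{-ct}|\xi|,\qquad t\ge0. \tag{2}
$$

The same bounds hold for $e^{tB}$. By (1), $Q_t=I-e^{tB}e^{tA}$. The companion matrix $\Sigma_t=I-e^{tA}e^{tB}$ has quadratic form $|\xi|^2-|e^{tB}\xi|^2$. Hence

$$
\dot\Sigma_t=e^{tA}Qe^{tB},\qquad c\tau I\le\Sigma_t\le C\tau I,\qquad\text{where }\tau=\min(t,1). \tag{3}
$$

The functions $\gamma(x)g_{Q_t}(u-e^{tB}x)$ and $\gamma(u)g_{\Sigma_t}(x-e^{tA}u)$ are equal. Indeed, each is the centred Gaussian density in $(x,u)\in\mathbb R^{2n}$ with covariance $\begin{pmatrix}I&e^{tA}\\ e^{tB}&I\end{pmatrix}$. Therefore $H_tf(x)=\int K_t(x,u)f(u)\,d\gamma(u)$, where

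$$
K_t(x,u)=\frac{g_{Q_t}(u-e^{tB}x)}{\gamma(u)}=\frac{p_t(x,u)}{\gamma(x)},\qquad p_t(x,u)=g_{\Sigma_t}(x-e^{tA}u).
$$

The first expression shows that $K_t(\cdot,u)$ is a positive Schwartz function, locally uniformly in $(t,u)\in(0,\infty)\times\mathbb R^n$. The second shows that $\|K_t(\cdot,u)\|_1=1$. The kernel satisfies Kolmogorov's equation $\partial_tK_t=-L_xK_t$.

Let $q_t=g_{tQ}$ be the heat kernel without drift.

**Lemma 1.** *For every $u\in\mathbb R^n$:*

*(i) if $t\ge1$, then $\|\partial_tK_t(\cdot,u)\|_1\lesssim e^{-ct}+|e^{tA}u|$;*

*(ii) if $0<t\le1$, then $\|\partial_tp_t(\cdot,u)-\partial_tq_t(\cdot-u)\|_{L^1(dx)}\lesssim1+|u|\,t^{-1/2}$.*

*Proof.* By Fourier transformation and by scaling, respectively,

$$
\frac d{ds}\,g_{S(s)}=\tfrac12\operatorname{tr}\big(S'(s)\nabla^2g_{S(s)}\big),\qquad
\|\nabla^jg_S\|_{L^1(dx)}\lesssim \rho^{-j/2}\quad(S\ge \rho I,\ j\le4). \tag{4}
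$$

With $y=e^{tA}u$, we get

$$
\partial_tp_t(x,u)=\tfrac12\operatorname{tr}\big(\dot\Sigma_t\nabla^2g_{\Sigma_t}(x-y)\big)-\langle Ay,\nabla g_{\Sigma_t}(x-y)\rangle. \tag{5}
$$

Since $\|\partial_tK_t(\cdot,u)\|_1=\|\partial_tp_t(\cdot,u)\|_{L^1(dx)}$, part (i) follows from (2)–(5).

For $t\le1$, the last term in (5) has $L^1(dx)$ norm $\lesssim|u|t^{-1/2}$. In the first term, replace successively $y$ by $u$, then $\dot\Sigma_t$ by $Q$, then $\Sigma_t$ by $tQ$. The result is $\partial_tq_t(x-u)$. We have

$$
|y-u|\lesssim t|u|,\qquad\|\dot\Sigma_t-Q\|\lesssim t,\qquad\|\Sigma_t-tQ\|\lesssim t^2.
$$

By (4), the three errors in $L^1(dx)$ are at most a constant times $t|u|\cdot t^{-3/2}$, $\,t\cdot t^{-1}$ and $t^2\cdot t^{-2}$. For the last one, differentiate along the segment from $\Sigma_t$ to $tQ$, on which $S\ge ctI$. ∎

## 3. The two main estimates

**Lemma 2.** *There is $\kappa=\kappa(n,Q,B)>1$ such that, for $R\ge1$, $|x|\le R$, $u\in\mathbb R^n$ and $t>0$:*

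*(i) if $t\ge R^{-2}$, then $\partial_tK_t(x,u)\ge-CR^2K_t(x,u)$;*

*(ii) if $|e^{tA}u|\ge\kappa R$, then $\partial_tK_t(x,u)\ge0$.*

*Proof.* Put $w=\Sigma_t^{-1}(x-e^{tA}u)$. Then $\nabla_x\log K_t=x-w$ and $\nabla_x^2\log K_t=I-\Sigma_t^{-1}$. Kolmogorov's equation and (1) give

$$
\begin{aligned}
\frac{\partial_tK_t}{K_t}
&=\tfrac12\langle Q(x-w),x-w\rangle+\langle Bx,x-w\rangle+\tfrac12\operatorname{tr}(Q-Q\Sigma_t^{-1})\\
&=\tfrac12\langle Qw,w\rangle+\langle Ax,w\rangle+\tfrac12\operatorname{tr}(Q-Q\Sigma_t^{-1}).
\end{aligned}
$$

The first two terms in the last line add up to at least $c|w|^2-C|x|^2$. By (3),

$$
\frac{\partial_tK_t}{K_t}\ge c\,\frac{|x-e^{tA}u|^2}{\tau^2}-C\Big(R^2+\frac1\tau\Big).
$$

In case (i) we have $1/\tau\le R^2$, and the claim follows. In case (ii) we have $|x-e^{tA}u|\ge(\kappa-1)R$, while $R^2+1/\tau\le2R^2/\tau^2$. So the right side is nonnegative if $\kappa$ is large enough. ∎

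**Lemma 3.** *Let $v\ge0$ be a nonzero Schwartz function, and let $k>\|v\|_1$. Then*

$$
\gamma\{v\ge2k\}\lesssim\frac{\|Lv\|_1}{k\,\log(k/\|v\|_1)}.
$$

*Proof.* The function $h=\min\{(v-k)_+,k\}$ is Lipschitz with compact support, and we may assume $h\neq0$. By (1), $\gamma\,Lv=\operatorname{div}(\gamma A\nabla v)$. Also $\nabla h=\mathbf 1_{\{k<v<2k\}}\nabla v$ almost everywhere. Integration by parts gives

$$
k\|Lv\|_1\ge\int h\,Lv\,d\gamma=-\int\langle A\nabla h,\nabla h\rangle\,d\gamma=\frac12\int\langle Q\nabla h,\nabla h\rangle\,d\gamma\ge c\|\nabla h\|_2^2.
$$

Apply Jensen's inequality to the probability measure $h^2d\gamma/\|h\|_2^2$, which is carried by $\{v>k\}$. With Chebyshev's inequality, this yields

$$
\int_{\{v>k\}}\frac{h^2}{\|h\|_2^2}\log\frac{\|h\|_2^2}{h^2}\,d\gamma\le\log\gamma\{v>k\}\le\log\frac{\|v\|_1}{k}.
$$

By (A), it follows that

$$
\|h\|_2^2\,\log\frac{k}{\|v\|_1}\le2\|\nabla h\|_2^2\lesssim k\|Lv\|_1.
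$$

Finally, $\|h\|_2^2\ge k^2\gamma\{v\ge2k\}$. ∎

## 4. Proof of the theorem

### Step 1. Reductions and splitting

Assume $\|\varphi\|_\infty\le1$. The multipliers $m_j$ given by $\varphi\mathbf 1_{[1/j,j]}$ satisfy $|m_j(z)|\le|z|/\operatorname{Re}z$ and converge locally uniformly to $m$. By (C), $m_j(L)\to m(L)$ strongly on $L^2(\gamma)$. Uniform weak type bounds pass to $L^2$ limits, by Fatou's lemma along a subsequence converging almost everywhere. So we may assume that $\varphi$ has compact support in $(0,\infty)$. For the same reason, we may take $f\in C_c(\mathbb R^n)$, normalized by $\|f\|_1=1$.

Fubini's theorem in the Cauchy integral defining $m(L)$ now gives $m(L)=\int\varphi(t)LH_t\,dt$. Thus

$$
-m(L)f(x)=\int\!\!\int_0^\infty\varphi(t)\,\partial_tK_t(x,u)\,dt\,f(u)\,d\gamma(u), \tag{6}
$$

and the integral converges absolutely.

Since $\gamma$ is a probability measure, only large $\alpha$ matter. Put

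$$
R=2\sqrt{\log\alpha},\qquad\delta=R^{-2},\qquad D=\{x:|x|\le R\}.
$$

We take $\alpha$ larger than an absolute constant, so that $1\le R^3\le\sqrt\alpha$. The complement of $D$ can be discarded, because

$$
\gamma(\mathbb R^n\setminus D)\le e^{-R^2/4}\int e^{|x|^2/4}\,d\gamma=2^{n/2}/\alpha .
$$

Call a function $G$ *harmless* if $\gamma\{x\in D:|G(x)|>C\alpha\}\le C/\alpha$ for some $C=C(n,Q,B)$. A function with $\|G\|_1\lesssim1$ is harmless, and so is the sum of two harmless functions. It suffices to show that (6) is harmless.

With $\kappa$ from Lemma 2, define

$$
a(u)=\min\{t\ge\delta:|e^{tA}u|\le\kappa R\},\qquad b(u)=a(u)+R,\qquad N=\{u:a(u)=\delta\}.
$$

By (2), $|e^{tA}u|$ decreases exponentially in $t$. Hence $a$ is measurable and locally bounded. Moreover:

- if $u\in N$, then $|u|\lesssim R$;
- if $u\notin N$, then $|e^{tA}u|>\kappa R$ for all $0<t<a(u)$.

Put $\varepsilon(u)=\delta\,\mathbf 1_N(u)$. Write (6) as $T_0+T_1$, where $T_0$ is the integral over $t\le\varepsilon(u)$ and $T_1$ is the integral over $t>\varepsilon(u)$.

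### Step 2. $T_1$ is harmless

We have $|T_1|\le V$, where

$$
V(x)=\int\!\!\int_{\varepsilon(u)}^\infty|\partial_tK_t(x,u)|\,dt\,|f(u)|\,d\gamma(u).
$$

Fix $x\in D$ and $u\in\mathbb R^n$. By Lemma 2(ii), $\partial_tK_t\ge0$ for $\varepsilon<t<a$; this interval is empty if $u\in N$. By Lemma 2(i), $\partial_tK_t\ge-CR^2K_t$ for $t\ge a$. Hence

$$
|\partial_tK_t|\le\partial_tK_t+CR^2K_t\,\mathbf 1_{\{t\ge a\}},\qquad t>\varepsilon .
$$

Integrate over $(\varepsilon,b)$. Since $K_t>0$, the boundary term at the lower end can be dropped, so

$$
\int_\varepsilon^\infty|\partial_tK_t|\,dt\le CR^2\int_a^bK_t\,dt+\Big[K_b+\int_b^\infty|\partial_tK_t|\,dt\Big]. \tag{7}
$$

We have $b\ge1$, and $|e^{tA}u|\le\kappa Re^{-c(t-a)}$ for $t\ge a$. By Lemma 1(i), the $L^1(\gamma)$ norm in $x$ of the bracket is at most

$$
1+C\int_{a+R}^\infty\big(e^{-ct}+Re^{-c(t-a)}\big)\,dt\lesssim1+Re^{-cR}\lesssim1,
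$$

uniformly in $u$. Its contribution to $V$ is therefore harmless.

The other term in (7) contributes $CR^2v$, where

$$
v(x)=\int\!\!\int_{a(u)}^{b(u)}K_t(x,u)\,dt\,|f(u)|\,d\gamma(u).
$$

Here $(t,u)$ stays in a compact subset of $(0,\infty)\times\mathbb R^n$. So $v$ is a positive Schwartz function, and $\|v\|_1=R$. Kolmogorov's equation gives

$$
Lv(x)=\int\big(K_{a(u)}(x,u)-K_{b(u)}(x,u)\big)\,|f(u)|\,d\gamma(u),
$$

whence $\|Lv\|_1\le2$. Apply Lemma 3 with $k=\alpha/R^2$. Since $k/\|v\|_1=\alpha/R^3\ge\sqrt\alpha$, we obtain

$$
\gamma\{R^2v\ge2\alpha\}\lesssim\frac{R^2}{\alpha\log\alpha}=\frac4\alpha .
$$

Thus $V$ is harmless, and so is $T_1$.

### Step 3. $T_0$ is harmless

Put $F(u)=\mathbf 1_N(u)f(u)\gamma(u)$, so that $\|F\|_{L^1(dx)}\le1$. Put $\psi=\int_0^\delta\varphi(t)\,\partial_tq_t\,dt$. Then $\gamma\,|T_0|\le|\psi*F|+r$, where

$$
r(x)=\int\!\!\int_0^\delta|\partial_tp_t(x,u)-\partial_tq_t(x-u)|\,dt\,|F(u)|\,du .
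$$

Since $|u|\lesssim R$ on $N$, Lemma 1(ii) gives

$$
\|r/\gamma\|_1=\|r\|_{L^1(dx)}\lesssim\delta+R\sqrt\delta\le2.
$$

So $r/\gamma$ is harmless, and it remains to treat $(\psi*F)/\gamma$.

Partition $\mathbb R^n$ into a grid of cubes $P$ of side $1/R$, and let $3P$ be the concentric cube of side $3/R$. For $x\in P$,

$$
|\psi*F(x)|\le|\psi*(F\mathbf 1_{3P})(x)|+(\Psi*|F|)(x),\qquad
\Psi(z)=\mathbf 1_{\{|z|\ge1/R\}}\int_0^\delta|\partial_tq_t(z)|\,dt. \tag{8}
$$

By scaling, $\int|z|^2|\partial_tq_t(z)|\,dz$ is a constant independent of $t$. Hence $\|\Psi\|_{L^1(dx)}\lesssim R^2\delta=1$, and $(\Psi*|F|)/\gamma$ is harmless.

For the first term in (8), note that

$$
\widehat\psi(\xi)=-M\big(\tfrac12\langle Q\xi,\xi\rangle\big),\qquad M(\lambda)=\lambda\int_0^\delta\varphi(t)e^{-t\lambda}\,dt.
$$

Differentiation under the integral gives $|\lambda^jM^{(j)}(\lambda)|\le2\,j!$ for $\lambda>0$ and $j\ge0$. By the chain rule, (B) applies with $C_0=C_0(n,Q)$.

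If $P$ meets $D$, then $|x|^2$ varies by at most $2\sqrt n+2n$ on $P$. So $\gamma_P\le\gamma(x)\lesssim\gamma_P$ on $P$, where $\gamma_P=\inf_P\gamma$. By (B),

$$
\begin{aligned}
\gamma\big\{x\in P:|\psi*(F\mathbf 1_{3P})(x)|>\alpha\gamma(x)\big\}
&\lesssim\gamma_P\,\big|\{|\psi*(F\mathbf 1_{3P})|>\alpha\gamma_P\}\big|\\
&\lesssim\frac1\alpha\int_{3P}|F|\,du .
\end{aligned}
$$

The cubes $3P$ have overlap $3^n$, so the sum over all $P$ meeting $D$ is $\lesssim1/\alpha$. Thus $T_0$ is harmless, and the theorem is proved. ∎
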